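# Collision Exponents of Distance-Sensitive Hashing and Related Problems in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance-sensitive hashing (DSH) hashes data points and query points with two different functions, so that the collision probability need not decrease with distance. In this paper, we determine which collision probabilities are possible in high dimensions, at the level of exponents. On the sphere, on the Hamming cube and in $\ell_p$ for $0<p\le 2$, we show that a continuous function $\varphi$ of the logarithmic distance $\tau$ is an achievable exponent if and only if it is an infimum of functions $ae^{-\tau}+be^{\tau}$ with $a,b\ge0$. We apply this to two problems: (1) annulus queries and (2) hashing with step-shaped collision probability. For problem (1), we find the optimal exponent $\rho$ for every annulus. It tends to $2/(c^p+c^{-p})$ for a thin annulus in $\ell_p$ with approximation factor $c$. For problem (2), the optimal exponent in $\ell_p$ is exactly $2/(c^p+c^{-p})$. These results address three questions of Aumüller, Christiani, Pagh and Silvestri. The lower bounds rest on a new dimension-free inequality for correlated binary strings: the normalized negative log-probability $G$ of any rectangle satisfies $G''\le G$ as a function of the log-odds of the noise rate.

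## 1 Introduction

Locality-sensitive hashing (LSH) [11] is a standard tool for proximity search in high dimensions. It uses a random hash function under which close points collide more often than distant ones. Its power in this basic form is well understood [1, 12, 14].

Many queries ask for something other than a close point. An *annulus query* asks for a point whose distance to the query lies in a given interval, and a *hyperplane query* asks for a vector nearly orthogonal to the query. To handle such problems, Aumüller, Christiani, Pagh and Silvestri [2] introduced distance-sensitive hashing. They left three questions open:

1. Which collision probability functions can be achieved?
2. Is concatenating a family that favors near points with one that favors far points optimal for annulus queries?
3. If the collision probability must be constant, up to a constant factor, on $[0,r]$, how fast can it drop beyond $r$?

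In this paper, we answer all three questions at the level of exponents. We consider three types of spaces: the unit sphere in $\mathbb R^d$, the cube $\{\pm1\}^d$, and $\ell_p^d$ for a fixed $0<p\le2$. The *log-distance* of two points is

$$\tau(x,y)=\ln\frac{1-\alpha}{1+\alpha}\quad\text{(sphere and cube)},\qquad \tau(x,y)=p\ln\|x-y\|_p\quad(\ell_p^d),$$

where $\alpha$ is the cosine of the angle between $x$ and $y$. The following definitions apply to all three types.

**Definition 1 (DSH Family).** A DSH family is a distribution over pairs of functions $(h,g)$ on the space. The *collision probability* of $(x,y)$ is $\Pr[h(x)=g(y)]$.

**Definition 2 (Achievable Exponent).** A continuous function $\varphi:\mathbb R\to[0,\infty)$ is *achievable* if there are DSH families in dimensions $d_j\to\infty$ and numbers $1\le K_j=o(d_j)$ such that
$$\Pr[h(x)=g(y)]=e^{-K_j(\varphi(\tau(x,y))+o(1))},$$
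uniformly over all pairs whose log-distance lies in any fixed bounded interval.

**Definition 3 (Admissible Function).** A function $\varphi:\mathbb R\to[0,\infty)$ is *admissible* if it is the pointwise infimum of a nonempty set of functions $ae^{-\tau}+be^{\tau}$ with $a,b\ge0$.

Our main result is the following.

**Theorem 4.** *In each of the three types of spaces, a continuous function $\varphi:\mathbb R\to[0,\infty)$ is achievable if and only if it is admissible. For twice continuously differentiable $\varphi$, this is equivalent to $\varphi''\le\varphi$.*

*Note: The condition $K_j=o(d_j)$ excludes collision probabilities that are exponentially small in the dimension, as in the LSH lower bound of [14]. Some such condition is necessary: on the cube, taking $h(x)=x$ and letting $g$ flip $k$ random coordinates produces collisions only at distance $k$. Our results concern data-independent families, and we do not bound the time needed to evaluate a hash function.*

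Next, fix $\tau_-<\tau_1<\tau_2<\tau_+$. A family is *$(P_1,P_2)$-sensitive* for this annulus if pairs with log-distance in $[\tau_1,\tau_2]$ collide with probability at least $P_1$, and pairs with log-distance outside $(\tau_-,\tau_+)$ collide with probability at most $P_2$. As for LSH, the exponent $\rho=\ln(1/P_1)/\ln(1/P_2)$ leads to a data structure with about $n^{1+\rho}$ entries and $n^\rho$ probes per query [2].

**Theorem 5.** *Let $\tau_m=(\tau_++\tau_-)/2$, $\Delta=(\tau_+-\tau_-)/2$, and*
$$\rho^*=\max_{i=1,2}\frac{\cosh(\tau_i-\tau_m)}{\cosh\Delta}.$$
*In each of the three types of spaces, every $(P_1,P_2)$-sensitive family with $2^{-o(d)}\le P_2\le1/2$ has $\rho\ge\rho^*-o(1)$ as $d\to\infty$. Conversely, for every large $K$ and every $d$, there is a family with $P_2=e^{-\Theta(K)}$ and $\rho=\rho^*+O((\log K)/K)$.*

For example, suppose that the target in $\ell_p$ shrinks to one distance $r$, and that distances outside $(r/c,cr)$ must be rejected. Then $\rho^*\to2/(c^p+c^{-p})$. For hyperplane queries on the sphere that reject $|\langle x,y\rangle|\ge\eta$, the limit is $(1-\eta^2)/(1+\eta^2)$.

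Finally, fix $r>0$, $c>1$ and $C\ge4$. A family on $\ell_p^d$ is a *$(P_1,P_2)$-step family* if the collision probability lies in $[P_1,CP_1]$ at all distances in $[0,r]$, and is at most $P_2$ at all distances at least $cr$. Define $\rho$ as before.

**Theorem 6.** *Every step family with $2^{-o(d)}\le P_1=o(1)$ has $\rho\ge 2/(c^p+c^{-p})-o(1)$ as $d\to\infty$. Conversely, for every large $K$ and every $d$, there is a step family with $\ln(1/P_1)=K+O(\log K)$ and $\rho\le2/(c^p+c^{-p})+o_K(1)$.*

**Our Method:** The lower bounds come from a *rectangle inequality* (Lemma 9). It constrains the probability of a set $A\times B$ at all noise rates simultaneously, and it holds in every dimension with no error term. The upper bounds come from a *multi-scale construction*, which builds one hybrid of a near family and a far family for each distance scale and then picks a scale at random.

**Related Work:** The closest work is [2]. It introduces the concatenation of near and far Gaussian threshold families, and the idea of mixing unimodal families to form a step. In particular, the upper bound in Theorem 5 on the sphere is essentially due to [2]. Our contribution there is the matching lower bound. Annulus queries were studied earlier by Pagh et al. [15]. For symmetric hashing, Chierichetti and Kumar [6] characterized the transformations that preserve the existence of an LSH.

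Earlier lower bounds compare two distances. This includes the LSH bounds of [12, 14] and the bound of [2] for increasing collision probabilities. For a thin annulus, such a comparison cannot give more than the one-sided exponent $1/c^p$. At $c=1+\epsilon$ this is $1-\Theta(\epsilon)$, whereas Theorem 5 gives $1-\Theta(\epsilon^2)$. Christiani [7] obtained tight bounds for one-bit hash functions, and listed tight bounds for arbitrary range, in particular for orthogonal search, as open.

Inequalities relating the correlations $-\eta,0,\eta$ appear in the Gap-Hamming lower bound of Chakrabarti and Regev [4]. For origin-symmetric sets in Gaussian space, the sharp inequality at these three correlations follows from the improved reverse hypercontractivity of Nakamura and Tsuji [13]. Lemma 9 treats arbitrary sets and arbitrary triples of correlations.

Our proof reveals the two strings in opposite orders. This device is standard in information complexity [3], and Courtade, Fathi and Mikulincer [8] use a continuous analogue. Related tensorization arguments for correlated sources appear in [10].

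### 1.1 Overview of the Main Ideas

We first consider an easier setting, in which $x$ is a uniform point of the cube and $y$ is a noisy copy of $x$. The collision event is a union of rectangles $A\times B$, so it is enough to understand one rectangle. Let $G(\tau)$ be its normalized negative log-probability. Differentiating twice turns $G''\le G$ into a statement about variance: conditioning on the rectangle can reduce the variance of $\langle x,y\rangle$ by at most $4G$.

We prove this coordinate by coordinate. After we reveal a prefix of $x$ and a suffix of $y$, the single coordinate between them is described by a $2\times2$ table. Each table supplies a test function, and these functions are mutually orthogonal. This reduces the problem to an inequality for one table, which we derive from the location of the zeros of a polynomial.

For the converse, a near family has exponent $be^{\tau}$ and a far family has exponent $ae^{-\tau}$. Concatenation adds exponents, and a random choice among families takes their minimum. These two operations generate all admissible functions.

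## 2 Hashing on the Noisy Cube

In this section, we prove the constraint that every DSH family obeys. We use the following elementary facts, whose proof is in the appendix.

**Claim 7.**

1. *A function $\varphi\ge0$ is admissible if and only if $e^\tau\varphi(\tau)$ is a concave function of $z=e^{2\tau}$. For $\varphi\in C^2$, this means $\varphi''\le\varphi$.*
2. *Translates, positive multiples and finite pointwise limits of admissible functions are admissible.*
3. *If $\varphi$ is admissible and $t\in\mathbb R$, there is a tangent $\ell_t(\tau)=a_te^{-\tau}+b_te^\tau$ with $a_t,b_t\ge0$ and $\varphi(\tau)\le\ell_t(\tau)\le e^{|\tau-t|}\varphi(t)$ for all $\tau$.*

For $\tau\in\mathbb R$, put $\alpha=-\tanh(\tau/2)$ and define a distribution on $\{\pm1\}^2$ by
$$\mu_\tau(x,y)=\frac{1+\alpha xy}{4}=\frac{e^{-\tau xy/2}}{4\cosh(\tau/2)}.$$
Under the product $\mu_\tau^d$, the strings $X$ and $Y$ are each uniform, and each coordinate disagrees with probability $e^\tau/(1+e^\tau)$. We write $\nu$ for the uniform distribution and $D(\cdot\|\cdot)$ for relative entropy. Norms are taken with respect to $\nu$. The goal of this section is the next lemma.

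**Lemma 8.** *For any DSH family on $\{\pm1\}^d$ whose collision probability is not identically zero, the function*
$$G(\tau)=-\ln\Pr_{(h,g),\,(X,Y)\sim\mu_\tau^d}[h(X)=g(Y)]$$
*is admissible.*

It follows from the corresponding statement for a single rectangle.

**Lemma 9 (Rectangle Inequality).** *For any nonzero $u,v:\{\pm1\}^d\to[0,\infty)$, the function*
$$G(\tau)=-\ln\frac{\mathbb E_{\mu_\tau^d}[u(X)v(Y)]}{\|u\|_2\|v\|_2}$$
*satisfies $G\ge0$ and $G''\le G$.*

*Proof of Lemma 8.* For nonempty $A,B$, let $m_{A,B}$ be the expected number of hash values whose preimages under $h$ and $g$ are $A$ and $B$. Let $w_{A,B}=m_{A,B}\sqrt{\nu(A)\nu(B)}$. The preimages under each function are disjoint, so
$$\sum w_{A,B}\le\sum m_{A,B}\frac{\nu(A)+\nu(B)}2\le1.$$
Index the pairs with positive weight by $i$, and let $G_i$ be the function of Lemma 9 for their indicators. Then $e^{-G}=\sum_iw_ie^{-G_i}$.

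Fix $\tau$, and consider the probability vector $\pi_i=w_ie^{G(\tau)-G_i(\tau)}$. We have
$$G''=\sum_i\pi_iG_i''-\operatorname{Var}_\pi(G_i')\le\sum_i\pi_iG_i=G-\sum_i\pi_i\ln\frac{\pi_i}{w_i}\le G,$$
where the last step uses $\sum_i w_i\le1$. Since $G\ge0$, Claim 7 applies. ∎

To prove Lemma 9, define for a distribution $Q$ on pairs of strings
$$J_\tau(Q)=D(Q\|\mu_\tau^d)-\tfrac12D(Q_X\|\nu)-\tfrac12D(Q_Y\|\nu).$$
A *table* is a distribution $q$ on $\{\pm1\}^2$. We call it a *$\tau$-table* if $q(x,y)=u(x)v(y)\mu_\tau(x,y)$ for some positive $u,v$. For such a table, let
$$W(q)=\frac{16}{\sum_{x,y}1/q(x,y)}.$$
The following building block is proved in Section 2.1.

**Lemma 10.** *Every $\tau$-table $q$ satisfies $1-\alpha^2-W(q)\le4J_\tau(q)$.*

*Proof of Lemma 9.* Cauchy–Schwarz gives $G\ge0$. By Claim 7(2), we may assume that $u,v>0$ and $\|u\|_2=\|v\|_2=1$. Fix $\tau$, and let $Q$ be the distribution proportional to $u(x)v(y)\mu_\tau^d(x,y)$. All expectations below are under $Q$.

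Since $G=d\ln(4\cosh(\tau/2))-\ln\sum_{x,y}u(x)v(y)e^{-\tau\langle x,y\rangle/2}$, we have
$$4G''(\tau)=d(1-\alpha^2)-\operatorname{Var}\langle X,Y\rangle.\tag{1}$$
Also, $G(\tau)=D(Q\|\mu^d_\tau)-\mathbb E\ln u(X)-\mathbb E\ln v(Y)$. As $u^2\nu$ is a probability distribution, $D(Q_X\|u^2\nu)\ge0$ gives $2\,\mathbb E\ln u(X)\le D(Q_X\|\nu)$. The same holds for $v$. Thus
$$G(\tau)\ge J_\tau(Q).\tag{2}$$

**Step 1: The tables.** Let $C_i=(X_{<i},Y_{>i})$, and let $q_i$ be the conditional law of $(X_i,Y_i)$ given $C_i$. Once $C_i$ is fixed, every factor $\mu_\tau(x_j,y_j)$ with $j\ne i$ has only one free variable. Hence the conditional law of $(X_{\ge i},Y_{\le i})$ has the form
$$\tilde u(x_{\ge i})\,\tilde v(y_{\le i})\,\mu_\tau(x_i,y_i).$$
It follows that $q_i$ is a $\tau$-table, and that
$$Q(Y_i=y\mid X,Y_{>i})=q_i(y\mid X_i),\qquad Q(X_i=x\mid Y,X_{<i})=q_i(x\mid Y_i).\tag{3}$$

**Step 2: Splitting the entropy.** By definition,
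$$2J_\tau(Q)=\mathbb E\ln\frac{Q(Y\mid X)}{\mu_\tau^d(Y\mid X)}+\mathbb E\ln\frac{Q(X\mid Y)}{\mu_\tau^d(X\mid Y)}.$$
Expand the first term by the chain rule in the order $Y_d,\dots,Y_1$, and the second in the order $X_1,\dots,X_d$. By (3), the two terms for coordinate $i$ have total conditional expectation $2J_\tau(q_i)$ given $C_i$. Therefore
$$J_\tau(Q)=\sum_i\mathbb E\,J_\tau(q_i).\tag{4}$$

**Step 3: Splitting the variance.** Define
$$R_i=\frac{W(q_i)}4\cdot\frac{X_iY_i}{q_i(X_i,Y_i)}.$$
The ratio $q_i(y\mid x)/q_i(x,y)$ does not depend on $y$, and $\sum_y y=0$. So (3) gives $\mathbb E[R_i\mid X,Y_{>i}]=0$. Symmetrically, $\mathbb E[R_i\mid Y,X_{<i}]=0$.

For $j>i$, both $R_j$ and $X_jY_j$ are functions of $(X,Y_{>i})$. For $j<i$, both are functions of $(Y,X_{<i})$. Hence $\mathbb E[R_iR_j]=\mathbb E[R_iX_jY_j]=0$ for all $j\ne i$. Summing over the four entries of the table gives
$$\mathbb E[R_i^2\mid C_i]=\mathbb E[R_iX_iY_i\mid C_i]=W(q_i).$$
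Thus $R=\sum_iR_i$ has mean zero, and $\mathbb ER^2=\mathbb E[R\langle X,Y\rangle]=\sum_i\mathbb E\,W(q_i)$. By Cauchy–Schwarz,
$$\operatorname{Var}\langle X,Y\rangle\ge\sum_i\mathbb E\,W(q_i).\tag{5}$$

Applying (1), (5), Lemma 10, (4) and (2) in this order, we obtain
$$4G''(\tau)\le\sum_i\mathbb E[1-\alpha^2-W(q_i)]\le4J_\tau(Q)\le4G(\tau).\qquad∎$$

### 2.1 The One-Coordinate Inequality

**High level idea:** We keep the marginals of the table fixed and vary the noise rate. Lemma 10 then says that a certain function $j$ satisfies $j''\le j$. This function is the limiting exponent of a pair of Hamming spheres. The probability of such a pair is a polynomial in $\alpha$ with no zeros in the unit disk, which lets us prove the inequality for it directly.

**Details of the Proof:** We first treat Hamming spheres.

**Claim 11.** *Let $A,B\subseteq\{\pm1\}^N$ consist of the strings with exactly $k$ and exactly $l$ entries $+1$, respectively. Let $F(\sigma)=\mu_\sigma^N(A\times B)/\sqrt{\nu(A)\nu(B)}$. Then $-\ln F$ is admissible.*

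*Proof.* Let $u,v$ be the indicators of $A,B$, scaled to unit norm. With $\beta=-\tanh(\sigma/2)$, the Fourier expansion gives $F=\sum_S\beta^{|S|}\hat u(S)\hat v(S)$. By Cauchy–Schwarz and Parseval, this polynomial has modulus at most $1$ for all complex $|\beta|<1$.

We show that it has no zeros there. The disk $|\beta|<1$ corresponds to the strip $|\operatorname{Im}\sigma|<\pi/2$, on which $\cosh(\sigma/2)\neq0$. For $x\in A$,
$$\sum_{y\in B}e^{-\sigma\langle x,y\rangle/2}=e^{\sigma(2k-N)/2}\,e_l(e^{-\sigma x_1},\dots,e^{-\sigma x_N}),$$
where $e_l$ is the elementary symmetric polynomial of degree $l$. This value is the same for all $x\in A$.

On the strip, each $w_i=e^{-\sigma x_i}$ has positive real part. So all roots of $\prod_i(z+w_i)$ lie in the open left half-plane. By the Gauss–Lucas theorem, the same is true of its $(N-l)$-th derivative. The value of this derivative at $0$ is $(N-l)!\,e_l(w)$, which is therefore nonzero. Hence $F\ne0$.

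Consequently, $-\ln|F|$ is a nonnegative harmonic function on the disk. By Herglotz's theorem, it is the Poisson integral of a finite nonnegative measure on the circle. For real $\beta$, the Poisson kernel is
$$\frac{1-\beta^2}{1-2\beta\cos\theta+\beta^2}=\frac1{\kappa e^\sigma+(1-\kappa)e^{-\sigma}},\qquad\kappa=\cos^2(\theta/2).$$
Multiplied by $e^\sigma$, this equals $z/(\kappa z+1-\kappa)$, which is concave in $z=e^{2\sigma}$. Integration preserves concavity, so Claim 7(1) applies. ∎

*Proof of Lemma 10.* The tables with the same marginals as $q$ form a segment $q_\lambda(x,y)=q(x,y)+\lambda xy$. Let $j(\sigma)=\min_\lambda J_\sigma(q_\lambda)$.

We first show that $j$ is admissible. Apply Claim 11 with $N\to\infty$, where $k/N\to q_X(+1)$ and $l/N\to q_Y(+1)$, and call the resulting functions $F_N$. The set $A\times B$ is a union of at most $N+1$ joint type classes. A class of type $q'$ has probability $e^{-ND(q'\|\mu_\sigma)+O(\log N)}$, and the analogous estimates hold for $\nu(A)$ and $\nu(B)$ [9, Chapter 11]. In the limit these types fill the segment. Thus $-N^{-1}\ln F_N(\sigma)\to j(\sigma)$, and $j$ is admissible by Claim 7(2).

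We now compute $j''$. The function $J_\sigma(q_\lambda)$ is strictly convex in $\lambda$, with derivative
$$\ln\frac{q_\lambda(+,+)\,q_\lambda(-,-)}{q_\lambda(+,-)\,q_\lambda(-,+)}+2\sigma.$$
This derivative runs from $-\infty$ to $\infty$ along the segment. So the minimizer $\lambda(\sigma)$ is interior and smooth, with $\lambda'=-2/\sum_{x,y}(1/q_\lambda)$. Since $q$ is a $\tau$-table, $\lambda(\tau)=0$.

By stationarity in $\lambda$, we have $j'(\sigma)=\frac12\tanh(\sigma/2)+\frac12\mathbb E_{q_{\lambda(\sigma)}}[XY]$. Moreover, $\mathbb E_{q_\lambda}[XY]=\mathbb E_q[XY]+4\lambda$. Hence
$$j''(\tau)=\frac{1-\alpha^2}4+2\lambda'(\tau)=\frac{1-\alpha^2-W(q)}4.$$
The lemma follows from $j''(\tau)\le j(\tau)=J_\tau(q)$. ∎

## 3 Multi-scale Construction

In this section, we build a family for any given admissible function. All constructions work in every dimension.

### 3.1 Near, Far and Hybrid Families

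We use a centered Gaussian process $Z$ with unit variance on the space. On the sphere and the cube, let $Z(x)=\langle z,x\rangle/\|x\|_2$ for a standard Gaussian vector $z$. On $\ell_p^d$, let $Z$ have covariance $\exp(-2\|x-y\|_p^p/K)$, where $K\ge2$ is a parameter. This process exists because $e^{-s\|x-y\|_p^p}$ is positive definite for all $s>0$ and $0<p\le2$ [16].

The next estimate, proved in the appendix, concerns the threshold families of [2].

**Lemma 12.** *Let $(Z_i,\tilde Z_i)$, $i\ge1$, be independent pairs of standard Gaussians with correlation $(1-e^t)/(1+e^t)$, and let $b\ge0$. Let $P$ be the probability that the two sequences first reach $\sqrt{2b}$ at the same index. There are absolute constants $c_0,C_0>0$ such that*
$$\frac{c_0\,e^{-be^t}}{(1+b)(1+e^t)^{3/2}}\le P\le C_0\sqrt{1+b}\;e^{-be^t}.$$
*The upper bound extends to $t=\pm\infty$ by taking limits.*

Negating one of the sequences replaces $t$ by $-t$, which turns a near family into a far family. Algorithm 1 combines the two.

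**Algorithm 1: Hybrid$(K,a,b)$**

1. Set $(a',b')=(Ka,Kb)$ on the sphere and the cube, and $(a',b')=(a,K^2b)$ on $\ell_p^d$.
2. Draw independent copies $Z_1,Z_1',Z_2,Z_2',\dots$ of $Z$.
3. Output
$$h(x)=\big(\min\{i:Z_i(x)\ge\sqrt{2b'}\},\ \min\{i:Z_i'(x)\ge\sqrt{2a'}\}\big),$$
$$g(y)=\big(\min\{i:Z_i(y)\ge\sqrt{2b'}\},\ \min\{i:-Z_i'(y)\ge\sqrt{2a'}\}\big).$$

Let $\hat\tau=\tau$ on the sphere and the cube, and let $\hat\tau=\ln(K\tanh(e^\tau/K))$ on $\ell_p^d$. In both cases $\hat\tau$ increases with $\tau$, and $\hat\tau=\tau+O(K^{-2})$ on bounded intervals.

**Lemma 13.** *Let $0\le a,b\le K^3$ and $E(\tau)=ae^{-\hat\tau}+be^{\hat\tau}$. The collision probability of Hybrid$(K,a,b)$ is a function $f$ of the log-distance. For an absolute constant $C_1$,*
$$f(\tau)\le K^{C_1}e^{-KE(\tau)}\ \text{ for all }\tau,\qquad f(\tau)\ge K^{-C_1}e^{-KE(\tau)}\ \text{ for }|\tau|\le\ln K.$$

*Proof.* Write the correlation of $Z(x)$ and $Z(y)$ as $(1-e^t)/(1+e^t)$. Then $t=\tau$ on the sphere and the cube, and $t=\ln\tanh(e^\tau/K)=\hat\tau-\ln K$ on $\ell_p^d$. In both cases $a'e^{-t}+b'e^t=KE(\tau)$, and $|t|=O(\ln K)$ when $|\tau|\le\ln K$. The two components of the hash value are independent, so we multiply the bounds of Lemma 12 for $(b',t)$ and $(a',-t)$. ∎

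### 3.2 Multi-scale Construction for an Admissible Function

One hybrid family matches $\varphi$ only near a point of tangency. We therefore use one tangent for each scale.

**Algorithm 2: Multi-Scale$(K,\varphi)$**

1. Pick $t$ uniformly from the multiples of $1/K$ in $[-\ln K,\ln K]$.
2. Output a sample of Hybrid$(K,a_t,b_t)$, where $\ell_t$ is the tangent from Claim 7(3).

**Lemma 14.** *For admissible $\varphi$ and large $K$, the collision probability $f$ of Multi-Scale$(K,\varphi)$ satisfies $-\ln f(\tau)=K\varphi(\tau)+O(\log K)$, uniformly on each bounded interval.*

*Proof.* By Claim 7(3), $a_t,b_t\le e^{|t|}\varphi(t)\le K^2\varphi(0)$, so Lemma 13 applies for large $K$. Every tangent lies above $\varphi$. Hence $f(\tau)\le K^{C_1}e^{-K\varphi(\hat\tau)}$, and $\varphi(\hat\tau)=\varphi(\tau)+O(K^{-2})$ by Claim 7(3).

For the lower bound, let $t$ be the grid point closest to $\tau$. It is picked with probability $\Omega(1/(K\ln K))$. Also $\ell_t(\hat\tau)\le e^{2/K}\varphi(t)\le e^{3/K}\varphi(\tau)$. Therefore $f(\tau)\ge K^{-O(1)}e^{-K\varphi(\tau)}$. ∎

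## 4 General Characterization

Lemma 8 concerns averages over a noisy cube. In this section, we transfer it to pointwise guarantees in all three spaces.

Consider a sequence of families in dimensions $d\to\infty$, with numbers $1/2\le K=o(d)$. We say that it has *exponent at most $\gamma$* on an open interval $I$ if, uniformly, all pairs with log-distance in $I$ collide with probability at least $e^{-K(\gamma+o(1))}$. We say that it has *exponent at least $\gamma$* on $I$ if they collide with probability at most $e^{-K(\gamma-o(1))}$.

**Lemma 15.** *Suppose that the sequence has exponent at most $\gamma_0<\infty$ on some nonempty open interval. Then there is an admissible function $\psi$ such that, for every open interval $I$ and every real $\gamma$:*

1. *if the exponent is at most $\gamma$ on $I$, then $\psi\le\gamma$ on $I$;*
2. *if the exponent is at least $\gamma$ on $I$, then $\psi\ge\gamma$ on $I$.*

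*Proof.* For each $t\in\mathbb R$ we define a random pair of points.

**Case 1: The cube or the sphere.** Draw $(X,Y)\sim\mu_t^d$, and scale by $1/\sqrt d$ for the sphere. By Hoeffding's inequality, for fixed $t$ and $\eta>0$, the log-distance is within $\eta$ of $t$ except with probability $e^{-\Omega(d)}=e^{-\omega(K)}$.

**Case 2: $\ell_p^d$.** Let $e^L=\sqrt{d/K}$, so that $L\to\infty$. Scale the cube so that its diameter, raised to the power $p$, is $e^L$. Draw $(X,Y)\sim\mu_{t-L}^d$. Then $\|X-Y\|_p^p$ is $e^L/d$ times a binomial variable with mean $d/(1+e^{L-t})=\Theta(\sqrt{dK})$. Its expectation is $e^t/(1+e^{t-L})\to e^t$. By the Chernoff bound, the log-distance is again within $\eta$ of $t$ except with probability $e^{-\omega(K)}$.

In both cases, let $e^{-G(t)}$ be the collision probability of this random pair. The hypothesis and the concentration bound show that $G(t_0)/K$ is eventually bounded at some point $t_0$. By Lemma 8 and Claim 7(2), $G/K$ is admissible. By Claim 7(3), the functions $G/K$ are locally bounded and equicontinuous. So a subsequence converges to a function $\psi$, which is admissible.

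Let $t\in I$. Under the assumption of item 1, $e^{-G(t)}\ge(1-o(1))e^{-K(\gamma+o(1))}$. Under that of item 2, $e^{-G(t)}\le e^{-K(\gamma-o(1))}+e^{-\omega(K)}$. Taking logarithms, dividing by $K$ and passing to the limit proves both items. ∎

*Proof of Theorem 4.* If $\varphi$ is admissible, it is achievable by Lemma 14, for example with $K_j=j$ and $d_j=j^2$.

Conversely, let $\varphi$ be achievable, and take $\psi$ from Lemma 15. Fix $t$ and $\epsilon>0$. By continuity, on a small interval around $t$ the exponent is at most $\varphi(t)+\epsilon$ and at least $\varphi(t)-\epsilon$. Thus $\psi(t)=\varphi(t)$, and $\varphi$ is admissible. The last sentence of the theorem is Claim 7(1). ∎

## 5 Annulus Queries and Step Families

We now determine the optimal exponents for the two remaining problems.

*Proof of Theorem 5.*

**Lower bound.** Suppose that $\rho\le\rho_0<\rho^*$ along a sequence of families, and let $K=\ln(1/P_2)$. Lemma 15 and continuity give an admissible $\psi$ with $\psi(\tau_1),\psi(\tau_2)\le\rho_0$ and $\psi(\tau_\pm)\ge1$.

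Let $\ell$ be the tangent of $\psi$ at $\tau_i$, so that $\ell(\tau_\pm)\ge1$. Since $\ell$ is a linear combination of $e^{\tau}$ and $e^{-\tau}$,
$$\psi(\tau_i)=\ell(\tau_i)=\frac{\sinh(\tau_+-\tau_i)\,\ell(\tau_-)+\sinh(\tau_i-\tau_-)\,\ell(\tau_+)}{\sinh2\Delta}\ge\frac{\cosh(\tau_i-\tau_m)}{\cosh\Delta}.$$
This holds for $i=1,2$, so $\rho_0\ge\rho^*$, a contradiction.

**Upper bound.** Use Hybrid$(K,e^{\tau_m}/2,e^{-\tau_m}/2)$, for which $E(\tau)=\cosh(\hat\tau-\tau_m)$. On $[\tau_1,\tau_2]$ we have $E\le\rho^*\cosh\Delta+O(K^{-2})$. Since $\hat\tau$ is increasing, $E\ge\cosh\Delta-O(K^{-2})$ outside $(\tau_-,\tau_+)$. Lemma 13 gives the stated bounds. ∎

*Proof of Theorem 6.* Let $\tau_r=p\ln r$ and $\delta=p\ln c$. Note that $1/\cosh\delta=2/(c^p+c^{-p})$.

**Lower bound.** Let $K=\ln(1/P_1)\to\infty$. Suppose that $P_2\le e^{-\gamma K}$ along a sequence of families, for some $\gamma>\cosh\delta$. Lemma 15 and continuity give an admissible $\psi$ with $\psi=1$ on $(-\infty,\tau_r)$ and $\psi(\tau_r+\delta)\ge\gamma$.

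For $t<\tau_r$, the tangent $\ell_t$ has a local minimum of value $1$ at $t$. Hence $\ell_t(\tau)=\cosh(\tau-t)$. Letting $t\to\tau_r$ gives $\psi(\tau_r+\delta)\le\cosh\delta$, a contradiction.

**Upper bound.** Here the collision probability must be controlled up to a constant factor, all the way down to distance $0$. Let $f$ be the collision probability of Hybrid$(K,\frac12,\frac12)$, for which $E=\cosh\hat\tau$. Put
$$\eta=K^{-1/3},\qquad M=\int_{-\eta}^{\eta}f(\tau)\,d\tau,\qquad\epsilon=M/K.$$
By Lemma 13, $\ln(1/\epsilon)=K+O(\log K)$. For $|\tau|\ge\eta$ and large $K$ we have $\cosh\hat\tau\ge1+\eta^2/3$, and hence $f(\tau)=o(\epsilon)$ uniformly. We combine two families.

*The first family* draws $\theta$ uniformly from $[0,K]$, multiplies both points by $e^{\theta/p}$, and applies the hybrid family. Its collision probability is $\frac1K\int_0^Kf(\tau+\theta)\,d\theta$. This quantity is

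- at most $(1+o(1))\epsilon$ for all $\tau$;
- at least $\epsilon$ for $-K+\eta\le\tau\le-\eta$;
- at most $e^{-K(\cosh\delta-o(1))}$ for $\tau\ge\delta-\eta$.

*The second family* handles very small distances. With probability $1-\epsilon$ it outputs $h\equiv0$ and $g\equiv1$. Otherwise, $h=g$ records the signs of $\lceil K^2\rceil$ independent centered Gaussian processes with covariance $\alpha=\exp(-\|x-y\|_p^p)$. Each sign agrees with probability $1-\arccos(\alpha)/\pi$ [5]. This is $1-O(e^{-K/2})$ for $\tau\le-K+\eta$, and at most $2/3$ for $\tau\ge0$. So the collision probability is

- at most $\epsilon$ for all $\tau$;
- at least $(1-o(1))\epsilon$ for $\tau\le-K+\eta$;
- at most $(2/3)^{K^2}$ for $\tau\ge0$.

Choose one of the two families with equal probability. For large $K$, the collision probability lies in $[\epsilon/3,4\epsilon/3]$ for all $\tau\le-\eta$, and is at most $e^{-K(\cosh\delta-o(1))}$ for all $\tau\ge\delta-\eta$. Finally, rescale the space so that distance $r$ has log-distance $-\eta$. This gives a step family with $P_1=\epsilon/3$ and $\rho\le1/\cosh\delta+o(1)$. ∎

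## A Appendix

### A.1 Proof of Claim 7

Let $\Psi(z)=e^\tau\varphi(\tau)$, where $z=e^{2\tau}$. This substitution turns $ae^{-\tau}+be^\tau$ into the line $a+bz$. An infimum of lines is concave.

Conversely, a concave function $\Psi\ge0$ on $(0,\infty)$ has a supporting line at every point. Such a line is nonnegative on $(0,\infty)$, so its coefficients are nonnegative. This proves the equivalence in item 1, and gives a tangent with $\ell_t\ge\varphi$ and $\ell_t(t)=\varphi(t)$. The bound $\ell_t(\tau)\le e^{|\tau-t|}\ell_t(t)$ holds term by term, which proves item 3.

For $\varphi\in C^2$, we have $\Psi''(z)=e^{-3\tau}(\varphi''(\tau)-\varphi(\tau))/4$, which completes item 1. In item 2, closure under translates and multiples follows from Definition 3. Closure under limits holds because limits preserve concavity and nonnegativity. ∎

### A.2 Proof of Lemma 12

For a standard Gaussian $U$ and $w\ge0$, we use the tail bounds
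$$\Omega\big(e^{-w^2/2}/(1+w)\big)\le\Pr[U\ge w]\le e^{-w^2/2}.$$
Let $s=\sqrt{2b}$, $P'=\Pr[Z_1\ge s]$ and $P''=\Pr[Z_1\ge s,\tilde Z_1\ge s]$. Conditioning on the first index at which either sequence reaches $s$ gives $P=P''/(2P'-P'')$. Hence
$$P''/(2P')\le P\le P''/P'.$$

Write $Z_1,\tilde Z_1=(U\pm e^{t/2}V)/\sqrt{1+e^t}$, where $U,V$ are independent standard Gaussians. Let $w=s\sqrt{1+e^t}$, so that $w^2/2=b(1+e^t)$. Then
$$P''=\Pr\big[U-e^{t/2}|V|\ge w\big]\le e^{-b(1+e^t)}.$$
Dividing by $P'=\Omega(e^{-b}/\sqrt{1+b})$ proves the upper bound. At $t=-\infty$ we have $P=1$, and at $t=\infty$ we have $P=0$, so the upper bound holds there as well.

For the lower bound, let $\xi=1/(1+w)$. The event above contains the event that $U\ge w+\xi$ and $|V|\le\xi e^{-t/2}$. Since $(w+\xi)^2\le w^2+3$, the first condition has probability $\Omega(e^{-w^2/2}/(1+w))$. The second has probability $\Omega(\xi/\sqrt{1+e^t})$. Using $(1+w)^2\le4(1+b)(1+e^t)$, we obtain
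$$P''=\Omega\!\left(\frac{e^{-b(1+e^t)}}{(1+b)(1+e^t)^{3/2}}\right).$$
Dividing by $2P'\le2e^{-b}$ completes the proof. ∎
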